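\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}

\title{\bf A DENSITY PROOF OF THE\\ RAY--KNIGHT REPRESENTATION OF\\
UP-DOWN CHINESE RESTAURANTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rogers and Winkel showed that the up-down ordered Chinese Restaurant Process can be
read off, level by level, from a L\'evy process whose jumps carry integer-valued
paths. We give a short proof. Both processes are described by a finite row of tables
in which each table opens before its left neighbour closes, and the two rows have
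the same density. No excursion theory, strong Markov property or induction over
levels is needed, nor the law or mean of a table's lifetime. The argument also covers
general initial states, immigration and general table dynamics.
\end{abstract}

\section{Introduction}

This paper concerns a representation, due to Rogers and Winkel \cite{RW}, of certain
Markov chains on the set
\[
\Cc:=\{\varnothing\}\cup\bigcup_{k\ge1}\NN^k,\qquad \NN=\{1,2,\ldots\},
\]
of compositions. A state $(n_1,\ldots,n_k)$ lists from left to right how many
customers sit at each occupied table of a restaurant. Fix $0\le\alpha\le1$ and
$\theta\ge0$. The following \emph{moves} are triggered by independent exponential
clocks, where $j$ ranges over $1,\ldots,k$.
\begin{itemize}
\item Table $j$ gains a customer, at rate $n_j-\alpha$.
\item Table $j$ loses a customer, at rate $n_j$. It is dropped from the list if it
becomes empty.
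\item A table with one customer opens immediately to the right of table $j$, at rate
$\alpha$. We call table $j$ its \emph{parent}.
\item A table with one customer opens at the far left, at rate $\theta$.
\end{itemize}
The resulting chain is the \emph{up-down oCRP$(\alpha,\theta)$} of \cite{RW}. Its
arrivals follow the ordered Chinese Restaurant Process of Pitman and Winkel
\cite{PW09}, and its scaling limit, conjectured in \cite{RW}, was obtained by Shi and
Winkel \cite{SW}.

When $\theta=0$, the tables form a splitting tree in the sense of Geiger and Kersting
\cite{GK}. Lambert \cite{Lam} showed that the jumping contour of such a tree is a
L\'evy process, and this is the source of the representation in \cite{RW}. For
exponential lifetimes, the correspondence between trees and paths goes back to
Le Gall \cite{LG} and Neveu and Pitman \cite{NP}. Elementary proofs in that case were
given by Pitman and Winkel \cite{PW05}, by an induction involving a stack, and by Ba,
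Pardoux and Sow \cite{BPS}, by splicing Poisson processes.

We use none of these results, and compare densities instead. This strategy has
precedents. Other Ray--Knight theorems were proved from explicit densities by
Brydges, van der Hofstad and K\"onig \cite{BHK} and from a Radon--Nikodym derivative
by Sabot and Tarr\`es \cite{ST}, and \cite{PW05} mentions densities as a way to pass
from critical to subcritical trees. We know of no earlier proof of this kind for the
theorem below.

\subsection{Main results}

Let $Q_\alpha$ be the Q-matrix on $\NN_0=\NN\cup\{0\}$ under which $0$ is absorbing
and each $n\ge1$ moves to $n+1$ at rate $n-\alpha$ and to $n-1$ at rate $n$. Fix
$n_0\ge1$. Take independent $Q_\alpha$-chains $Z^0,Z^1,\ldots$, the first started
from $n_0$ and the others from $1$, and write $\zeta_i$ for the time at which $Z^i$
reaches $0$. Independently, take a Poisson process $J$ of rate $\alpha$, with jump
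times $U_1<U_2<\cdots$ (all infinite if $\alpha=0$). Put
\[
X_t:=\zeta_0+\cdots+\zeta_{J_t}-t,\qquad T:=\inf\{t\ge0\colon X_t=0\}.
\]
The $i$-th jump of $X$ starts from level $B_i:=X_{U_i-}$, where $U_0:=0$ and
$B_0:=0$. We lay the path $Z^i$ along this jump by setting
\[
F_i(y):=Z^i(y-B_i)\quad\text{for }y\ge B_i,\qquad F_i(y):=0\quad\text{for }y<B_i.
\]
The \emph{skewer} $\Ss^y\in\Cc$ at level $y\ge0$ is the vector
$(F_0(y),\ldots,F_{J_T}(y))$ with its zeros deleted. This is
\cite[Definition 2.2]{RW}, a discrete form of the skewer of Forman, Pal, Rizzolo and
Winkel \cite{FPRW}.

\begin{thm}[{\cite[Theorem 1.2]{RW}}]\label{main}
For all $0\le\alpha\le1$ and $n_0\ge1$, the time $T$ is almost surely finite, and
$(\Ss^y)_{y\ge0}$ is an up-down oCRP$(\alpha,0)$ with initial state $(n_0)$.
\end{thm}

The proof in \cite{RW} has three stages. The law of $\zeta_1$ is computed from a
continued fraction, which gives its mean and hence the recurrence of $X$. The marked
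process is then decomposed into excursions above its minimum, by the strong Markov
property and a time reversal. Finally, an induction over the jumps of the skewer
tracks the conditional law of all excursions above a random level.

We replace all three stages by one observation. Each table carries a clock of rate
$\alpha$ while it is occupied, so these clocks run for a total time $\sum_i\zeta_i$.
The process $X$ has a single clock of rate $\alpha$, which runs for time
$T=\sum_i\zeta_i$. In either model, therefore, an outcome with $N$ new tables has
density
\[
\alpha^N e^{-\alpha(\zeta_0+\cdots+\zeta_N)}\times
\prod_{i=0}^N\big(\text{density of the size path of table }i\big).
\]
What has to be checked is that the two models have the same outcomes and the same
reference measure. The finiteness of $T$ then follows from the fact that the
restaurant empties.

The same comparison gives the extensions in \cite[Section 2.4]{RW}; see
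Theorem~\ref{general}. The scaling limits in \cite[Section 3]{RW} are separate
results, which we do not reprove. One of them uses the Laplace transform of
$\zeta_1$, and we show that this, too, can be found without continued fractions.

\subsection{Structure}

Sections \ref{sec:density}--\ref{sec:proof} contain the whole proof of
Theorem~\ref{main}, and Section~\ref{sec:gen} treats the extensions.
Section~\ref{sec:lifetime}, on which nothing else depends, finds the law of
$\zeta_1$.

\section{Proof and generalisations of Theorem \ref{main}}

The particular rates matter only at the last step, so we allow general ones from the
start. Let $p$ be a distribution on $\NN$. Let $Q=(q(n,l))$ be a Q-matrix on $\NN_0$
with finite total rates $q(n):=\sum_{l\ne n}q(n,l)$ and $q(0)=0$. We assume that,
from any state, a $Q$-chain almost surely reaches $0$ in finitely many jumps. This
holds for $Q_\alpha$, whose steps are $\pm1$ and go up with probability at most
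$1/2$, by comparison with simple symmetric random walk.

In this section the $Z^i$ are $Q$-chains with $Z^0(0)=n_0$ and $Z^i(0)\sim p$ for
$i\ge1$. By \emph{the restaurant} we mean the chain on $\Cc$, started from $(n_0)$,
with the following moves from $(n_1,\ldots,n_k)$:
\begin{itemize}
\item the size of table $j$ changes to $l\ne n_j$, at rate $q(n_j,l)$, the table
being dropped if $l=0$;
\item a table of size $l$ opens immediately to the right of table $j$, at rate
$\alpha p(l)$.
\end{itemize}
The setting of Theorem~\ref{main} is $Q=Q_\alpha$ and $p=\delta_1$. We refer to the
time parameter of the restaurant as the \emph{level}.

\subsection{The density of the history of a Markov chain}\label{sec:density}

Consider a chain in which each move $c$ has a rate $\rho(c)\ge0$ and the moves from
state $x$ have total rate $R(x)<\infty$. Its \emph{history} records which moves are
made and when. Different moves are kept distinct even if they lead to the same
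state. From $x$, the next move is $c$ and comes after time $s$ with density
$\rho(c)e^{-R(x)s}$, while no move is made for time $s$ with probability
$e^{-R(x)s}$. Multiplying these factors, the probability that the history on $[0,h]$
consists of moves $c_1,\ldots,c_m$ at times $0<y_1<\cdots<y_m<h$ is
\begin{equation}\label{lik}
\rho(c_1)\cdots\rho(c_m)\,\exp\Big(-\int_0^hR(x(y))\,dy\Big)\,dy_1\cdots dy_m,
\end{equation}
where $x(\cdot)$ is the resulting path. If the last state has total rate $0$, we may
take $h=\infty$.

\subsection{Construction of rows of tables}\label{sec:rows}

A \emph{table path} is a right-continuous function $f\colon[0,\infty)\to\NN_0$, with
finitely many jumps, such that $\{f>0\}=[b,d)$ for some $0\le b<d<\infty$. A
\emph{row} is a finite sequence $\mathbf f=(f_0,\ldots,f_N)$ of table paths, with
intervals $[b_i,d_i)$, such that $f_0(0)=n_0$, $b_i>0$ for $i\ge1$, and no two of the
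paths jump at the same level. We call a row \emph{admissible} if
\begin{equation}\label{adm}
b_i<d_{i-1}\qquad\text{for }1\le i\le N.
\end{equation}

A row is specified by its jump levels $0<y_1<\cdots<y_m$ and its \emph{pattern}, the
sequence of vectors $\mathbf f(y_1),\ldots,\mathbf f(y_m)$. There are countably many
patterns, and admissibility depends only on the pattern. Our reference measure $\nu$
is the sum, over all admissible patterns, of Lebesgue measure on the levels
$\{0<y_1<\cdots<y_m\}$.

A history of the restaurant is \emph{complete} if it leads from $(n_0)$ to
$\varnothing$ in finitely many moves, moves of rate zero being allowed. Run through
such a history, but leave empty tables standing, and put each new table immediately
to the right of its parent, ahead of any empty ones. At the end, number all tables
$0,\ldots,N$ from left to right, and let $f_i(y)$ be the number of customers at table
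$i$ at level $y$. This produces a row $\mathbf f$, and the state of the restaurant at
level $y$ is $\mathbf f(y)$ with its zeros deleted.

\begin{lem}\label{bij}
This construction is a bijection from complete histories to admissible rows. It
leaves the levels unchanged and matches sequences of moves with patterns.
\end{lem}

\begin{proof}
Consider the row produced by a history, and let $i\ge1$. If $b_{i-1}<b_i$, then table
$i-1$ was already the left neighbour of table $i$ when the latter opened. It was
therefore the parent, and occupied, so $b_i<d_{i-1}$. Otherwise
$b_i<b_{i-1}<d_{i-1}$. Hence the row is admissible.

Conversely, take an admissible row. A history producing it must make one move at each
jump level. At a jump of $f_i$ in $(b_i,d_i]$, the move must be that change of size.
At $b_i$, $i\ge1$, it must open a table of size $f_i(b_i)$. This table takes the
correct place among the older ones if and only if its parent is
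\[
j:=\max\{r<i\colon b_r<b_i\},
\]
which exists because $b_0=0$. So every move is forced. These moves do form a history
producing the row, provided that each such $j$ is occupied at level $b_i$. It is,
since the choice of $j$ and \eqref{adm} give
\[
b_j<b_i\le b_{j+1}<d_j.
\]
Both directions use only the order of the levels, which gives the last assertion.
\end{proof}

Condition \eqref{adm} says that $d_0>b_1<d_1>b_2<\cdots$ is an alternating sequence.
If sizes are ignored, Lemma~\ref{bij} is a variant of the Fran\c{c}on--Viennot coding
\cite{FV} of alternating permutations by weighted lattice paths.

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

For a table path $f$ and a row $\mathbf f$, define
\begin{align*}
g(f)&:=\exp\Big(-\int_b^dq(f(y))\,dy\Big)
   \prod_{y\in(b,d]\colon f(y-)\ne f(y)}q\big(f(y-),f(y)\big),\\
w(\mathbf f)&:=\alpha^N\exp\Big(-\alpha\sum_{i=0}^N(d_i-b_i)\Big)\,
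   g(f_0)\prod_{i=1}^Np\big(f_i(b_i)\big)\,g(f_i),
\end{align*}
with the convention $0^0=1$.

\begin{prop}\label{same}
Each of the following sub-probability distributions equals
$w(\mathbf f)\,\nu(d\mathbf f)$:
\begin{itemize}
\item[\rm(a)] that of the row produced by the restaurant, on the event that its
history is complete;
\item[\rm(b)] that of $(F_0,\ldots,F_{J_T})$, on the event $\{T<\infty\}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{bij}, the $\nu$-density is given by \eqref{lik} with $h=\infty$.
The opening of table $i\ge1$ contributes the rate $\alpha p(f_i(b_i))$, and each
change of size of table $i\ge0$ contributes $q(f_i(y-),f_i(y))$. The total rate at
level $y$ is the sum of $\alpha+q(f_i(y))$ over those $i$ with $b_i\le y<d_i$.
Collecting the factors table by table gives $w(\mathbf f)$.

(b) Put $L_i:=\zeta_0+\cdots+\zeta_i$. Then $X_t=L_i-t$ on $[U_i,U_{i+1})$, and
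$B_i=L_{i-1}-U_i$ for $i\ge1$. Hence, outside the null event that $B_i=0$ for some
$i\ge1$,
\[
\{T<\infty,\ J_T=N\}=\{U_i<L_{i-1}\text{ for }1\le i\le N,\ \ U_{N+1}>L_N\}.
\]
Given the $Z^i$, the density of $(U_1,\ldots,U_N)$ on this event is
\[
\alpha^Ne^{-\alpha u_N}\cdot e^{-\alpha(L_N-u_N)}=\alpha^Ne^{-\alpha L_N}
\]
on the region where $u_{i-1}<u_i<L_{i-1}$ for $1\le i\le N$, with $u_0=0$. In terms
of $b_0=0$, $b_i=L_{i-1}-u_i$ and $d_i=b_i+\zeta_i$, this region is
\[
0<b_i<d_{i-1},\qquad 1\le i\le N,
\]
which is the condition for an admissible row.

Now fix the sequence of states visited by each of $Z^0,\ldots,Z^N$. By \eqref{lik},
the density of these states and of the jump times $s_{i,1}<s_{i,2}<\cdots$ of $Z^i$
is $g(f_0)$ for $i=0$ and $p(f_i(b_i))g(f_i)$ for $i\ge1$, where $f_i$ is the path
shifted by $b_i$. So the variables $(s,u)$ have joint density $w(\mathbf f)$.

It remains to identify the reference measure. Replace first each $u_i$ by $b_i$, with
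$s$ fixed, and then each $s_{i,r}$ by $b_i+s_{i,r}$, with $b$ fixed. These are
reflections and translations, so they preserve Lebesgue measure. The new coordinates
are the jump levels of $\mathbf f$, and ties between them form a null set. Fixing
their order, in addition to $N$ and the states visited, is the same as fixing a
pattern. For a fixed order, sorting the levels only permutes coordinates. The
reference measure is therefore $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Q=Q_\alpha$ and $p=\delta_1$. When $n\ge1$ customers occupy $k$ tables,
arrivals have total rate $\sum_j(n_j-\alpha)+k\alpha=n$, and so do departures. The
number of customers after successive moves is thus a simple symmetric random walk
stopped at $0$, and the history is almost surely complete. By
Proposition~\ref{same}(a), $w\,d\nu$ has mass one. By (b), $T<\infty$ almost surely
and $(F_0,\ldots,F_{J_T})$ has the same law as the row produced by the restaurant.
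Deleting zeros at each level turns the first into the skewer process and the second
into the up-down oCRP$(\alpha,0)$.
\end{proof}

\subsection{Generalisations of Theorem \ref{main}}\label{sec:gen}

Return to general $Q$ and $p$. Let $\theta\ge0$ and let $p^-$ be another distribution
on $\NN$. The \emph{generalised up-down oCRP$(\alpha,\theta)$} of
\cite[Definition 2.7]{RW} has the moves of the restaurant and one further kind: a
table of size $l$ opens at the far left, at rate $\theta p^-(l)$. For $Q=Q_\alpha$
and $p=p^-=\delta_1$, it is the up-down oCRP$(\alpha,\theta)$.

Given $(n_1,\ldots,n_k)\in\Cc$, take the following independent objects:
\begin{itemize}
\item skewer processes $\Ss_1,\ldots,\Ss_k$, with $Z^0(0)=n_1,\ldots,n_k$
respectively;
\item skewer processes $\Ss_{-1},\Ss_{-2},\ldots$, each with $Z^0(0)\sim p^-$;
\item the points $A_1<A_2<\cdots$ of a Poisson process of rate $\theta$ on
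$(0,\infty)$.
\end{itemize}
With $M=M(y):=\#\{j\colon A_j\le y\}$, form the concatenation
\begin{equation}\label{concat}
\Ss_{-M}^{\,y-A_M}\cdots\Ss_{-1}^{\,y-A_1}\,\Ss_1^y\cdots\Ss_k^y,\qquad y\ge0.
\end{equation}
This is the skewer process of \cite[Section 2.4]{RW}, where the marked path behind
$\Ss_{-j}$ is raised to level $A_j$ and placed on the negative time axis, further to
the left for larger $j$. The next result contains Corollary 2.3 and Theorems 2.5, 2.6
and 2.8 of \cite{RW}.

\begin{thm}\label{general}
Suppose that $\alpha=0$ or $\EE(\zeta_1)\le1/\alpha$. Then \eqref{concat} is a
generalised up-down oCRP$(\alpha,\theta)$ with initial state $(n_1,\ldots,n_k)$.
\end{thm}

\begin{proof}
This time we read Proposition~\ref{same} from (b) to (a). If $\alpha=0$, then
$T=\zeta_0<\infty$. Otherwise $(B_i)_{i\ge1}$ is a random walk whose increments
$\zeta_i-(U_{i+1}-U_i)$ are integrable, non-constant and of mean at most $0$. Such a
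walk is almost surely unbounded below \cite[Section XII.2]{Fel}, so again $T<\infty$.
We may therefore replace the skewer processes in \eqref{concat} by independent
restaurants, whose histories are almost surely complete. Call these the
\emph{families}.

Fix $h<\infty$. Merge the moves that the families make in \eqref{concat} up to level
$h$, counting each $A_j\le h$ as an opening at the far left. Almost surely there are
no ties, and we obtain a finite history of the generalised chain. Every finite
history arises in exactly one way: each initial table and each table opened at the
far left founds a family, and every other table belongs to the family of its parent.

Consider a history with $m$ openings at the far left, of sizes $l_1,\ldots,l_m$.
Shifting and sorting levels preserves Lebesgue measure, as before. By independence,
the density of this history is $e^{-\theta h}\prod_{j=1}^m\theta p^-(l_j)$ times one
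factor \eqref{lik} for each family, taken from its founding to level $h$. The total
rate of the generalised chain is $\theta$ plus the sum of the total rates of the
families present. So this product is exactly \eqref{lik} for the generalised chain.
Since it has total mass one, the two histories have the same law on $[0,h]$, for
every $h$.
\end{proof}

\section{The distribution of the lifetime of a table}\label{sec:lifetime}

We end by recovering the formula from which the proof in \cite{RW} starts. Here
$Q=Q_\alpha$ and $p=\delta_1$. The idea is Lambert's \cite{Lam} relation between
extinction probabilities and scale functions, used in reverse.

\begin{prop}[{\cite[Proposition 2.1]{RW}}]
For $0<\alpha\le1$ and $\lambda>0$,
\[
\EE\big(e^{-\lambda\zeta_1}\big)
=1-\frac\lambda\alpha
+\frac{\lambda^{1+\alpha}}{\alpha e^\lambda\,\Gamma(1+\alpha,\lambda)},
\qquad\text{where }\Gamma(a,\lambda):=\int_\lambda^\infty t^{a-1}e^{-t}\,dt.
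\]
\end{prop}

\begin{proof}
Start the restaurant from $(1)$. Its number of customers is a birth-and-death chain
with both rates equal to $n$ in state $n$, so it is empty at level $y$ with
probability $y/(1+y)$; see \cite[Section 6.11]{GS}.

Let the initial table have path $f_0$, lifetime $\zeta$ and $m$ children, and let
each child found a family. As in the proof of Theorem~\ref{general}, the density
\eqref{lik} factorises into $g(f_0)$, $\alpha^me^{-\alpha\zeta}$ and one factor for
each family. Thus $\zeta$ has the law of $\zeta_1$. Given $\zeta$, the families are
independent restaurants started from $(1)$ at the points of a Poisson process of rate
$\alpha$ on $(0,\zeta)$. A family founded at $s\le y$ is still present at level $y$
with probability $1/(1+y-s)$. Hence, with $W(y):=(1+y)^\alpha$,
\[
\frac{y}{1+y}
=\EE\Big(\exp\Big(-\int_0^\zeta\frac{\alpha\,ds}{1+y-s}\Big);\,\zeta\le y\Big)
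=\frac{\EE\big(W(y-\zeta);\,\zeta\le y\big)}{W(y)}.
\]
Equivalently, $W(y)-W'(y)/\alpha=\EE(W(y-\zeta);\,\zeta\le y)$. Taking Laplace
transforms in $y$ gives
\[
\widehat W(\lambda)-\frac{\lambda\widehat W(\lambda)-1}{\alpha}
=\EE\big(e^{-\lambda\zeta}\big)\,\widehat W(\lambda).
\]
Now divide by
$\widehat W(\lambda)=\int_0^\infty e^{-\lambda y}(1+y)^\alpha\,dy
=e^\lambda\lambda^{-1-\alpha}\,\Gamma(1+\alpha,\lambda)$.
\end{proof}

\end{document}
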